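\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\e}{\mathbf{e}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
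\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{\bf Strange Attractors for Dirac Equation\\ Coupled to a Particle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the conjecture on global attraction to solitons for generic
translation-invariant Hamiltonian equations fails for the Dirac field coupled
to a relativistic particle. For an open set of couplings and an open set of
initial states, the solution stays locally bounded, the particle oscillates
forever, and no soliton is a limit point. The long time dynamics is in fact
universal. Up to scaling and an arbitrarily small error, the velocity can be
made to follow any dissipative ordinary differential equation for all positive
times, and every hyperbolic attractor is a factor of a return map of the
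system. The proof uses averaging and the radiation of waves of both signs of
energy.
\end{abstract}

\section{Introduction}

We prove that solitons do not exhaust the long time behavior of the Dirac field
coupled to a relativistic particle. For an open set of couplings, this
Hamiltonian system has an attractor which contains no soliton and attracts an
open set of initial states. The dynamics on such an attractor can be chaotic,
and to a large extent it can be prescribed.

The system for the field $\psi(x,t)\in\C^4$, $x\in\R^3$, the position $q$ and
the momentum $p$ is
\begin{equation}\label{D}
 i\dot\psi=D\psi+\rho(x-q),\qquad
 \dot q=\frac{p}{\sqrt{1+p^2}},\qquad
 \dot p=\Re\langle\psi,\na\rho(\cdot-q)\rangle .
\end{equation}
Here $D=-i\alpha\cdot\na+\beta m$ with $m>0$, and the Dirac matrices are taken
in the standard representation, so that $\beta={\rm diag}(1,1,-1,-1)$. The
function $\rho:\R^3\to\C^4$ is the charge distribution, or \emph{coupling}. The
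$L^2$ scalar product is linear in its first argument. The Hamiltonian
$$
 {\cal H}=\tfrac12\langle D\psi,\psi\rangle+\Re\langle\psi,\rho(\cdot-q)\rangle+\sqrt{1+p^2}
$$
is unbounded from below. For every velocity $|v|<1$ there is a soliton
$(\psi_v(x-vt),vt,p_v)$, where $\psi_v=-(D+iv\cdot\na)^{-1}\rho$ and
$p_v=v/\sqrt{1-v^2}$. Komech, Kopylova and Spohn \cite{KKS} proved that
solutions starting near a soliton split into a soliton and a free wave, provided
that $\rho$ is even and satisfies the Wiener condition
\begin{equation}\label{W}
 {\cal B}(k):=m\big(|\hat\rho_1|^2+|\hat\rho_2|^2-|\hat\rho_3|^2-|\hat\rho_4|^2\big)(k)>0,
 \qquad k\in\R^3 .
\end{equation}

Their theorem is a local instance of a general conjecture on attractors, see
\cite{K,KK} and \cite[Conjecture A]{CKK}. It predicts that every finite energy
solution of a generic translation-invariant Hamiltonian equation converges to a
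soliton, locally in the comoving frame. For \eqref{D} this means that
\begin{equation}\label{conj}
 \dot q(t)\to v_+,\qquad \psi(\cdot+q(t),t)\to\psi_{v_+}\ \text{ in }L^2_{\rm loc},
 \qquad t\to+\infty .
\end{equation}
Since \eqref{W} is a sign condition, it fails on an open set of couplings. The
conjecture therefore also makes a prediction outside the class \eqref{W}.

We show that \eqref{conj} fails for all $\rho$ in a nonempty open set and all
initial states in a nonempty open set (Theorem \ref{fail}). Thus the conjecture
is false in the class \eqref{D}, for any meaning of ``generic'' that implies
``dense''. This follows from our main result, Theorem \ref{main}. Take any
vector field $X$ on $\R^n$ which points into some ball, and any smooth map
$V:\R^n\to\R^3$. Then, for open sets of couplings and of initial states,
\begin{equation}\label{univ}
 \ve^{-1}\dot q(t)\approx V(\xi(t/T)),\qquad \xi'\approx X(\xi),
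\end{equation}
with suitable units $\ve$ and $T$. The errors are arbitrarily small,
\emph{uniformly on the whole half-line} $t\ge0$. For $n=3$ and $V(\xi)=\xi$, the
law of inertia is thus replaced by an arbitrary law of motion, for instance by
the Lorenz equations. We also deduce an exact statement: every hyperbolic
attractor is a topological factor of the return map on an attractor of \eqref{D}
(Theorem \ref{hyp}).

The physical mechanism is that an oscillating particle emits waves of positive
and of negative energy. The former damp the oscillation and the latter feed it.
The two fluxes can balance, and then conservation of energy does not prevent the
radiation from going on forever. Indeed, $\|\psi(t)\|^2_{L^2}$ grows linearly
for our solutions, although the field near the particle stays bounded. This also
marks the limits of the results. They say nothing about Hamiltonians bounded
from below, or about nonlinear Dirac equations with a conserved charge. Our
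couplings are large and our velocities are small.

Earlier work on systems of this type supports the conjecture. Attraction to
solitons without smallness assumptions was proved under a Wiener condition for
the wave field \cite{KS} and for the Maxwell field \cite{IKM}. Scattering at
weak coupling was obtained in \cite{IKMa,Ge}, and asymptotic stability for the
Klein--Gordon field in \cite{IKV}. The examples of \cite{Im} show only that the
attraction cannot hold in the global energy norm. Indefiniteness of the energy
is a known obstacle in the stability theory of nonlinear Dirac equations
\cite{BC}. Arbitrary finite-dimensional dynamics has been realized in delay
equations and in dissipative parabolic equations \cite{Ry,Po,Va}. Tao \cite{Tao}
embedded a large class of flows in Hamiltonian potential well systems, as
invariant sets which are not attracting. We know of no earlier open set of
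counterexamples to the conjecture with global, locally bounded solutions.

The proof has four ingredients.

I. The self-force depends on $\rho$ only through one real function $b(k)$, the
difference of the spectral densities of $\rho$ on the two halves of the spectrum
of $D$. This function is arbitrary, so the possible self-forces form a linear
space. By taking spherical harmonics for the angular part of $b$, we obtain
memory forces given by arbitrary harmonic polynomials.

II. A linear memory force supplies the particle with any number of undamped
internal oscillations. Creating many neutral modes and then prescribing their
interaction is the general plan of \cite{Ry,Po,Va}.

III. Radiation at a combination frequency of these modes contributes one
monomial to the averaged equations for their amplitudes and for the mean
velocity. This is the nonlinear Fermi Golden Rule \cite{Sig,SW}. The new point
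is that all the rates, including their signs, can be prescribed independently
(Lemma \ref{span}). We use this freedom both to produce $X$ and to stabilize the
mean velocity, which would otherwise drift.

IV. By dispersion, a small change of $\rho$ or of the initial field changes the
force by an amount which is small uniformly in time. A trapping region of the
averaged equations survives such a perturbation. Hence we need no invariant
manifold theory, and the slow decay of the memory is harmless.

Section 2 contains the statements. In Section 3 we study the self-force. In
Sections 4--6 we construct and analyze a model equation, which is realized by
\eqref{D} in Section 7. The proofs of the theorems are completed in Sections 8
and 9. The averaged equations are computed in the Appendix.

\section{Main results}
\subsection{Existence of dynamics}

Let $L^2_s$ be the space with the norm $\|\psi\|_s=\|(1+|x|)^s\psi\|_{L^2}$, and
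let $\cE_s=L^2_s\oplus\R^3\oplus\R^3$. The phase space is $\cE=\cE_0$, with
elements $Y=(\psi,q,p)$. We fix $\nu>3/2$ and denote by $\cR$ the Banach space
of couplings with the norm
$$
 \|\rho\|_\cR=\sum_{|\mu|\le3}\|\pa^\mu\rho\|_\nu .
$$
The couplings of \cite{KKS} are even elements of $\cR$ with $\nu>5/2$. Note that
$\cR\subset H^3\cap W^{3,1}$ and that $C_0^\infty$ is dense in $\cR$.

The free group $W_0(t)=e^{-itD}$ satisfies the bound in the H\"older norm
\begin{equation}\label{disp}
 \|W_0(t)f\|_{C^{1/2}(\R^3)}\le C(1+|t|)^{-3/2}\|f\|_\cR .
\end{equation}
For $|t|\le1$ this is the Sobolev embedding. For $|t|\ge1$ it follows from the
classical dispersive estimate
$\|W_0(t)f_j\|_{L^\infty}\le C|t|^{-3/2}2^{5j/2}\|f_j\|_{L^1}$ for the
Littlewood--Paley pieces $f_j$, $j\ge0$ (see \cite{Br,MNO}), since
$\|f_j\|_{L^1}\le C2^{-3j}\|f\|_{W^{3,1}}$.

We describe a solution by its \emph{comoving state}
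$$
 Z(t)=(\psi(\cdot+q(t),t),\,p(t))\in\cZ:=L^2_{-\nu}\oplus\R^3 .
$$

\begin{prop}\label{ex}
Let $\rho\in\cR$.

(i) The system \eqref{D} defines continuous flows on $\cE$ and on $\cE_{-\nu}$,
and hence a continuous flow $U(t)$ of comoving states on $\cZ$. The solitons
$(\psi_v,p_v)$ are fixed points of $U(t)$.

(ii) For every initial state $Y_0=(\psi_0,q_0,p_0)\in\cE$,
$$
 \|\psi(t)-W_0(t)\psi_0\|_{C^{1/2}}\le C\|\rho\|_\cR,\qquad
 \|\psi(t)\|_0^2\le C(\rho,\psi_0)(1+|t|).
$$

(iii) If also $\sup_{t\ge0}|\dot q(t)|<1$, then $\{Z(t):t\ge0\}$ is precompact
in $\cZ$. The field components of its limit points as $t\to\infty$ are bounded
by $C\|\rho\|_\cR$ in $C^{1/2}$.
\end{prop}

\begin{proof}
For $\cE$, statement (i) is proved in \cite{KKS} by a contraction argument. The
same argument applies in $\cE_{-\nu}$. Indeed, $W_0(t)$ is a strongly continuous
group on $L^2_{-\nu}$ by the finite speed of propagation, and the nonlinear
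terms are Lipschitz on bounded sets. The solutions are global because
$|\dot q|<1$ and
\begin{equation}\label{Duh}
 \psi(t)=W_0(t)\psi_0-i\int_0^tW_0(t-s)\rho(\cdot-q(s))\,ds .
\end{equation}
The first bound in (ii) follows from \eqref{Duh} and \eqref{disp}. It shows that
$\frac d{dt}\|\psi\|_0^2=2\Im\langle\rho(\cdot-q),\psi\rangle$ is bounded, which
gives the second one. Next,
$\sup_{a\in\R^3}\|(W_0(t)\psi_0)(\cdot+a)\|_{-\nu}\to0$ as $t\to\infty$. This
holds for $\psi_0\in\cR$ by \eqref{disp}, and for $\psi_0\in L^2$ by density.
Since balls of $C^{1/2}$ are compact in $L^2_{-\nu}$, (iii) follows.
\end{proof}

\subsection{Attractors without solitons}

\begin{theorem}\label{fail}
There exist an open set $\cU\subset\cR$, which contains even functions from
$C_0^\infty$, and a nonempty open set $\cO\subset\cE$ with the following
property. For all $\rho\in\cU$ and $Y_0\in\cO$, the orbit $\{Z(t):t\ge0\}$ is
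precompact in $\cZ$, the velocity $\dot q(t)$ has no limit as $t\to\infty$, and
$\ddot q(t)$ does not tend to zero. There is no sequence $t_k\to\infty$ along
which $Z(t_k)$ converges to a soliton in $L^2_{\rm loc}\oplus\R^3$.
\end{theorem}

Since $\cO$ is open, it contains states with $\psi_0\in C_0^\infty$, and these
have finite energy. The main result is the following precise form of
\eqref{univ}.

\begin{theorem}\label{main}
Let $X$ be a smooth vector field on $\R^n$ which points strictly inward on the
boundary of a closed ball $\cD$. Let $\cD_0\ne\emptyset$ be a compact subset of
the interior of $\cD$, let $V:\R^n\to\R^3$ be smooth, and let $\eta>0$. Then
there is $T>0$ such that for every sufficiently small $\ve>0$ one can find a
Schwartz function $\rho_*$, a continuous map $\cD_0\ni a\mapsto Y^a\in\cE$ and
numbers $r,c>0$ with the following properties. Let
\begin{equation}\label{near}
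 \|\rho-\rho_*\|_\cR<r,\qquad a\in\cD_0,\qquad \|Y_0-Y^a\|_\cE<r,
\end{equation}
and let $(\psi,q,p)$ be the solution of \eqref{D} with the initial state $Y_0$.

(i) There is a $C^1$ curve $\xi:[0,\infty)\to\cD$ such that $|\xi(0)-a|\le\eta$ and
\begin{equation}\label{track}
 |\xi'(\tau)-X(\xi(\tau))|\le\eta,\qquad
 |\ve^{-1}\dot q(t)-V(\xi(t/T))|\le\eta,\qquad \tau,t\ge0 .
\end{equation}

(ii) The oscillations and the radiation persist:
\begin{equation}\label{pers}
 \inf_{t\ge0}\ \max_{0\le s\le T}|\dot q(t+s)-\dot q(t)|\ge c,\qquad
 \liminf_{t\to\infty}\ t^{-1}\|\psi(t)\|_0^2\ge c .
\end{equation}
If the first component of $V$ is positive on $\cD$, then $\rho_*$ can be chosen even.
\end{theorem}

Let $f$ be a smooth diffeomorphism of an open subset of $\R^n$ onto its image. A
\emph{hyperbolic attractor} of $f$ is a compact, topologically transitive
hyperbolic set of the form $\Lambda=\bigcap_{j\ge0}f^j(O)$, where $O$ is a
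relatively compact open set with $f(\overline O)\subset O$. The Smale--Williams
solenoid is an example \cite{KH}.

\begin{theorem}\label{hyp}
Let $\Lambda\subset\R^n$ be a hyperbolic attractor of $f$, let $V:\R^n\to\R^3$
be smooth, and let $\eta>0$. Then there exist $\ve>0$ and nonempty open sets
$\cU\subset\cR$, $\cO\subset\cE$ such that for each $\rho\in\cU$ the flow $U(t)$
has a compact invariant set $\cA\subset\cZ$ with the following properties.

(i) $\cA$ contains no soliton, and $\dist_\cZ(Z(t),\cA)\to0$ as $t\to\infty$ for
every $Y_0\in\cO$. No smaller closed set attracts all these solutions.

(ii) The flow on $\cA$ has a compact global cross-section $\Sigma$, whose first
return map ${\cal P}$ is a homeomorphism. There is a continuous surjection
$\Phi:\Sigma\to\Lambda$ such that
$$
 \Phi\circ{\cal P}=f\circ\Phi,\qquad
 |\ve^{-1}v(Z)-V(\Phi(Z))|\le\eta\quad\text{for }Z\in\Sigma,
$$
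where $v(Z)$ is the velocity of the particle in the state $Z$.
\end{theorem}

In particular, the topological entropy of ${\cal P}$ is at least that of $f|_\Lambda$.

If $(\psi,q,p)$ solves \eqref{D}, then
$(\lambda\psi(\lambda x,\lambda t),\lambda^{-1}q(\lambda t),p(\lambda t))$
solves \eqref{D} with the mass $\lambda m$ and the coupling
$\lambda^2\rho(\lambda x)$. The three theorems are invariant under this scaling.
It is therefore enough to prove them for one value of $m$, which may depend on
$X,\cD,\cD_0,V,\eta$ but not on $\ve$. We will take $m$ small.

\section{Self-force}
\subsection{Spectral density}

Substituting \eqref{Duh} into the last equation of \eqref{D}, we get
\begin{equation}\label{red}
 \dot p(t)=\Re\langle W_0(t)\psi_0,\na\rho(\cdot-q(t))\rangle
 +\int_0^t\Gamma_\rho(q(t)-q(s),t-s)\,ds,
\end{equation}
where $\Gamma_\rho(x,t)=\Re\langle-iW_0(t)\rho,\na\rho(\cdot-x)\rangle$. By \eqref{disp},
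\begin{equation}\label{Lip}
 |\Gamma_\rho(x,t)-\Gamma_{\rho'}(x,t)|
 \le C(1+|t|)^{-3/2}\|\rho-\rho'\|_\cR\,(\|\rho\|_\cR+\|\rho'\|_\cR).
\end{equation}
Put $\hat\rho(k)=(2\pi)^{-3/2}\int e^{-ik\cdot x}\rho(x)dx$ and
$\om=\sqrt{k^2+m^2}$. Let
$\Pi_\pm(k)=\frac12\big(1\pm(\alpha\cdot k+\beta m)/\om\big)$ be the spectral
projections of the symbol of $D$, and set
$$
 b^\pm_\rho(k)=|\Pi_\pm(\pm k)\hat\rho(\pm k)|^2,\qquad b_\rho=b_\rho^+-b_\rho^- .
$$
The Parseval identity gives
$$
 \Gamma_\rho(x,t)=-\Re\int k\,e^{ik\cdot x}
 \big[e^{-i\om t}b^+_\rho(k)+e^{i\om t}b^-_\rho(-k)\big]dk .
$$
Changing $k$ to $-k$ in the second term, we find that $\Gamma_\rho=\Gamma[b_\rho]$, where
\begin{equation}\label{Gb}
 \Gamma[b](x,t):=\na_x\int b(k)\sin(\om t-k\cdot x)\,dk .
\end{equation}
For even $\rho$ one has
\begin{equation}\label{even}
 b_\rho={\cal B}/\om,\qquad
 b^+_\rho+b^-_\rho=|\hat\rho|^2+\om^{-1}((\alpha\cdot k)\hat\rho,\hat\rho)_{\C^4}
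 \ge(1-|k|/\om)|\hat\rho|^2 .
\end{equation}

\begin{lemma}\label{dens}
Let $b\in C_0^\infty(\R^3)$ be real and let ${\cal C}\subset\R^3$ be compact.
Then there is a Schwartz function $\rho$ such that $b_\rho=b$, and
$b^+_\rho+b^-_\rho>0$ on ${\cal C}$. If $b$ is even, $\rho$ can be chosen even.
\end{lemma}

\begin{proof}
Take a real even $\chi\in C_0^\infty$ equal to $1$ on ${\cal C}\cup\supp b$. The
vectors $\Pi_+(k)(1,0,0,0)$ and $\Pi_-(k)(0,0,1,0)$ never vanish. Let
$\phi_\pm(k)$ be their normalizations, and put
$$
 \hat\rho(k)=f_+(k)\phi_+(k)+f_-(-k)\phi_-(k),\qquad f_\pm=\tfrac12(\chi\pm b).
$$
Then $b^\pm_\rho=f_\pm^2$, and the claims follow. For even $b$ take instead
$\hat\rho=(f_+,0,f_-,0)$ with $f_\pm=\frac12(\chi\pm\om b/m)$, and use \eqref{even}.
\end{proof}

\subsection{Multipoles}

\begin{definition}
For $d\ge2$, let $\cG_d$ be the space of real functions $g$ on $\R$ such that
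$\hat g\in C_0^\infty(\R\setminus0)$ and $g(-s)=(-1)^{d-1}g(s)$. A
\emph{multipole} of degree $d$ is a pair $(h,g)$, where $g\in\cG_d$ and $h$ is a
real homogeneous harmonic polynomial of degree $d$ on $\R^3$.
\end{definition}

Let $\varphi\in C_0^\infty(\R^3\setminus0)$, and let $2c_0$ be the minimum of
$|k|/\om$ on $\supp\varphi$. Integration by parts in $|k|$ gives, for every $L$,
\begin{equation}\label{nonst}
 \Big|\int\varphi(k)e^{i(\om t-k\cdot x)}dk\Big|\le C_L(1+|t|)^{-L},\qquad |x|\le c_0|t| .
\end{equation}

\begin{lemma}\label{mult}
Let $(h,g)$ be a multipole of degree $d$, or let $h=x_1^2/2$, $d=2$ and
$g\in\cG_2$. Suppose that $\supp\hat g$ does not meet $[-m,m]$. Then there exist
$c_0>0$ and a real $b\in C_0^\infty(\R^3\setminus0)$ with $b(-k)=(-1)^db(k)$
such that, for every $L$,
\begin{equation}\label{Tay}
 |\Gamma[b](x,t)-g(t)\na h(x)|\le C_L|x|^d(1+|t|)^{-L},\qquad |x|\le c_0|t| .
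\end{equation}
\end{lemma}

\begin{proof}
There is a smooth real function $\Theta$ on $S^2$, of parity $(-1)^d$, such that
$$
 \int_{S^2}\Theta(\n)(\n\cdot x)^jd\n=0\quad(1\le j<d),\qquad
 \int_{S^2}\Theta(\n)(\n\cdot x)^dd\n=d!\,h(x).
$$
For harmonic $h$ it is a multiple of $h|_{S^2}$, by the Funk--Hecke formula. For
$h=x_1^2/2$ it is $\frac3{8\pi}(5\n_1^2-1)$. By the parity of $g$ we can write
$g(t)=\int\tilde g(\om)\sin(\om t-\pi d/2)\,d\om$ with a real
$\tilde g\in C_0^\infty(m,\infty)$. Put
$$
 b(k)=\Theta(k/|k|)\,\tilde g(\om)\,\om^{-1}|k|^{-d-1}.
$$
Expand the integral in \eqref{Gb} in powers of $x$. The terms of degrees
$1,\dots,d-1$ vanish. Since $d\om=|k|\,d|k|/\om$, the term of degree $d$ equals
$g(t)h(x)$. All $x$-derivatives of the integral obey \eqref{nonst}, so Taylor's
formula gives \eqref{Tay}.
\end{proof}

\section{Oscillator variables}

Fix $N\ge1$ and positive frequencies $\Om=(\Om_1,\dots,\Om_N)$ which are
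linearly independent over $\mathbb Q$. Put $\e=(1,0,0)$ and $\kappa=1+i\theta$.

\begin{lemma}\label{Hur}
For small $\theta>0$, the real-linear system
$\dot z_j=i\Om_jz_j-2\kappa\sum_l\Om_l^2\Re z_l$ in $\C^N$ is exponentially stable.
\end{lemma}

\begin{proof}
Exponential stability is an open condition, so we may take $\theta=0$. Then
$$
 \frac d{dt}\sum_j\Om_j^2|z_j|^2=-4\Big(\sum_l\Om_l^2\Re z_l\Big)^2 .
$$
Hence no eigenvalue has a positive real part. An imaginary eigenvalue would give
a nonzero periodic or constant solution, along which
$\sum_l\Om_l^2\Re z_l\equiv0$. Then $z_j=c_je^{i\Om_jt}$, and all $c_j$ vanish
because the $\Om_j$ are distinct and positive.
\end{proof}

We fix such a $\theta$ with $2\theta\sum_j\Om_j<1$. Let $y:\R\to\R^3$ be $C^1$
and piecewise $C^2$, with $\dot y$ and $\ddot y$ bounded on each left half-line.
By Lemma \ref{Hur}, the equations
\begin{equation}\label{zF}
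 \dot z_j=i\Om_jz_j-\kappa\,\e\cdot F,\qquad F:=\ddot y+2\e\sum_l\Om_l^2\Re z_l
\end{equation}
have a unique solution $z$ which is bounded as $t\to-\infty$. It satisfies
\begin{equation}\label{conv}
 z(t)=\int_0^\infty{\cal L}(s)\ddot y_1(t-s)\,ds,\qquad
 F(t)=\ddot y(t)+\e\int_0^\infty K(s)\ddot y_1(t-s)\,ds,
\end{equation}
with exponentially decaying kernels ${\cal L}$ and $K$ which do not depend on
$y$. We define the \emph{mean velocity} $u$ and the \emph{actions} $I_j$ by
\begin{equation}\label{uI}
 u=\dot y+2\e\sum_j\Om_j\Im z_j,\qquad I_j=|z_j|^2,\qquad \zeta=(u,I).
\end{equation}
Equations \eqref{zF} imply that
\begin{equation}\label{uIdot}
 \dot u=MF,\qquad \dot I_j=-2\Re(\kappa\bar z_j)\,\e\cdot F,\qquad
 M={\rm diag}\Big(1-2\theta\sum_j\Om_j,\,1,\,1\Big).
\end{equation}
The matrix $M$ is invertible. We call
$y(t)=y_0+ut+2\e\sum_j\Re(c_je^{i\Om_jt})$ a \emph{free motion}. For a free
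motion, $z_j=c_je^{i\Om_jt}$, $F=0$, and $\zeta$ is constant.

Suppose that $|F|\le F_0$ between the times $t-s$ and $t$, where $s\in\R$. Then
\begin{equation}\label{slow}
 |u(t-s)-u(t)|+\sum_j|z_j(t-s)-e^{-i\Om_js}z_j(t)|\le CF_0|s| .
\end{equation}
Expressing $\dot y$ from \eqref{uI} and integrating, we obtain
\begin{equation}\label{incr}
 |y(t)-y(t-s)-su(t)-\Delta(z(t),s)\e|\le CF_0s^2,\qquad
 \Delta(z,s):=2\Re\sum_jz_j(1-e^{-i\Om_js}).
\end{equation}

\section{Modulation equations}

A finite family of multipoles $(h_i,g_i)$ defines the memory force
\begin{equation}\label{N}
 \cN[y](t)=\sum_i\int_0^\infty g_i(s)\,\na h_i(y(t)-y(t-s))\,ds .
\end{equation}
Our model equation is $F=\delta\cN[y]$ with a small $\delta>0$. On free motions,
\eqref{N} reduces to the following polynomial in $u,z,\bar z$:
$$
 \cN_0(u,z)=\sum_i\int_0^\infty g_i(s)\,\na h_i(su+\Delta(z,s)\e)\,ds .
$$
In view of \eqref{uIdot}, we introduce the real vector polynomial
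\begin{equation}\label{P}
 P(u,z)=\Big(M\cN_0,\ \big(-2\Re(\kappa\bar z_j)\,\e\cdot\cN_0\big)_{j=1}^N\Big)
 =\sum_{\mu,\mu'}P_{\mu\mu'}(u)z^\mu\bar z^{\mu'},
\end{equation}
where $\mu,\mu'$ are multi-indices. As usual in the method of averaging, we put
\begin{equation}\label{PS}
 \overline P(u,I)=\sum_\mu P_{\mu\mu}(u)I^\mu,\qquad
 S(u,z)=\sum_{\mu\ne\mu'}\frac{P_{\mu\mu'}(u)z^\mu\bar z^{\mu'}}{i(\mu-\mu')\cdot\Om}.
\end{equation}
Both are real. The \emph{averaged field} $\overline P$ is the mean of $P$ over
the phases of $z_1,\dots,z_N$. It depends linearly on $\cN$, so the averaged
fields form a linear space. The following key lemma is proved in the Appendix.
Here $e_1,\dots,e_N$ is the standard basis of $\R^N$.

\begin{lemma}\label{span}
Let $H$ be a real harmonic polynomial on $\R^3$, and let $\mu\ne0$ be a
multi-index. Then the following are averaged fields:
$$
 {\rm(a)}\quad\big(I^\mu M\na H(u),\,0\big);\qquad\qquad
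 {\rm(b)}\quad\big(0,\,I^\mu H(u)\,e_j\big)\quad\text{if }\mu_j\ge1 .
$$
If $H$ is even, only multipoles of even degree are needed.
\end{lemma}

\begin{prop}\label{approx}
Let $\cK'\subset\R^3\times(0,\infty)^N$ be compact, and let
$\cX(u,I)=(f_1(I),f_2(I)+Bu)$, where $f_1,f_2$ are continuous and $B$ is a
constant matrix. Then $\cX$ is a uniform limit of averaged fields on $\cK'$. If
$u_1>0$ on $\cK'$, only multipoles of even degree are needed.
\end{prop}

\begin{proof}
For each $j$, the monomials $I^\mu$ with $\mu_j\ge1$ span a dense subspace of
the continuous functions on a compact subset of $(0,\infty)^N$, by the
Weierstrass theorem. So the first claim follows from Lemma \ref{span} with
$H=1,u_1,u_2,u_3$.

Now let $u_1>0$ on $\cK'$. The projection of $\cK'$ to $\R^3$ lies in the
interior of a closed ball ${\cal V}\subset\{u_1>0\}$. The function equal to
$u_i$ near ${\cal V}$ and to $-u_i$ near $-{\cal V}$ is even and harmonic. We
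apply the Runge--Walsh theorem \cite[Section 2.6]{AG}: a function harmonic near
a compact set with connected complement is a uniform limit of harmonic
polynomials on this set. Taking even parts, we get even harmonic polynomials
which converge to $u_i$ uniformly on ${\cal V}$, and hence in $C^1$ on compact
subsets of its interior. We use them in place of $H=u_i$.
\end{proof}

\section{Trapping for the model equation}

We now fix the data $X,\cD,\cD_0,V,\eta$ of Theorem \ref{main} and put $N=n+3$.
Nothing in this section involves $m$, $\rho$ or $\ve$.

\subsection{Target field}

Introduce coordinates $(\xi,w^1,w^2)\in\R^n\times\R^3\times\R^3$ in the space of
$\zeta=(u,I)$ by
\begin{equation}\label{coord}
 u=V(\xi)+w^1,\qquad I=\sigma\big[(\xi,w^2)+c_1(1,\dots,1)\big],
\end{equation}
with constants $\sigma,c_1>0$. This is a global diffeomorphism. Let $\cX$ be the
vector field
\begin{equation}\label{target}
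 \xi'=X(\xi),\qquad (w^1)'=w^2,\qquad (w^2)'=-w^1-w^2 .
\end{equation}
The last two equations drive the mean velocity to $V(\xi)$. Since $\xi$ and
$w^2$ are functions of $I$, and $w^1=u-V(\xi)$, the field $\cX$ has the form
required in Proposition \ref{approx}.

The positive form $Q=|w^1|^2+w^1\cdot w^2+|w^2|^2$ satisfies $Q'=-Q$ along
\eqref{target}. Put
$$
 \cK=\{\zeta:\ \xi\in\cD,\ Q\le Q_0\}.
$$
We choose $Q_0>0$ so small that $|w^1|\le\eta/3$ on $\cK$. Next we choose $c_1$
so that all $I_j\ge2\sigma$ on $\cK$. Then we choose $\sigma$ so small that
$2\sum_j\Om_j\sqrt{I_j}<\eta/3$ on $\cK$. Let $\cK'$ be a compact neighborhood
of $\cK$ on which
\begin{equation}\label{Kprime}
 I_j\ge\sigma,\qquad 2\sum_j\Om_j\sqrt{I_j}\le\eta/3 .
\end{equation}
If $V_1>0$ on $\cD$, we take $Q_0$ and $\cK'$ so small that $u_1>0$ on $\cK'$.

The field $\cX$ points strictly inward on both faces of $\cK$. Hence there is
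$\eta_1>0$ with the following \emph{trapping property}: every $C^1$ curve which
starts in $\cK$ and satisfies $|\zeta'-\cX(\zeta)|\le\eta_1$ stays in $\cK$, and
its coordinate $\xi$ satisfies $|\xi'-X(\xi)|\le\eta$. By Proposition
\ref{approx}, we can fix a force $\cN$ such that
\begin{equation}\label{PX}
 |\overline P-\cX|\le\eta_1/2\quad\text{on }\cK'.
\end{equation}
If $V_1>0$ on $\cD$, we use only multipoles of even degree.

\subsection{Exit time}

By \eqref{zF} and \eqref{uI}, there is $R$ such that $|\dot y|,|\ddot y|\le R$
whenever $\zeta\in\cK'$ and $|F|\le1$. For $a\in\cD_0$, let
$\zeta^a=(V(a),I^a)$ be the point with $\xi=a$ and $w^1=w^2=0$. These points
form a compact subset of the interior of $\cK$. Below, $\ddot y(0)$ and $F(0)$
denote the limits from the right.

\begin{prop}\label{trap}
There is $C_1$ such that the following holds for all small $\delta>0$. Let
$y\in C^1(\R)\cap C^2([0,\infty))$ be a free motion for $t\le0$, and let
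$|\zeta(0)-\zeta^a|\le\delta$ for some $a\in\cD_0$. Suppose that
\begin{equation}\label{H}
 |F(t)-\delta\cN[y](t)|\le\delta^2
\end{equation}
for every $t\ge0$ such that $|\dot y|,|\ddot y|\le R$ on $(-\infty,t)$. Then
\begin{equation}\label{bounds}
 \zeta(t)\in\cK',\qquad |F(t)|\le C_1\delta,\qquad |\dot y(t)|,|\ddot y(t)|\le R,\qquad t\in\R .
\end{equation}
Moreover, let $\xi(\delta t)$ denote the coordinate $\xi$ of the point
\begin{equation}\label{tz}
 \tilde\zeta(t)=\zeta(t)-\delta S(u(t),z(t)),\qquad t\ge0 .
\end{equation}
Then $\xi$ is a $C^1$ curve in $\cD$, and
$$
 |\xi(0)-a|\le\eta,\qquad |\xi'-X(\xi)|\le\eta,\qquad |\dot y(t)-V(\xi(\delta t))|\le\eta .
$$
\end{prop}

\begin{proof}
All constants in this proof are independent of $\delta$, $a$ and $y$. Define
$$
 t_*=\sup\{t\ge0:\ \zeta\in\cK'\text{ and }|F|\le1\text{ on }(-\infty,t)\}.
$$
The set contains $t=0$, because the motion is free in the past. Consider finite
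$t\in[0,t_*]$. We have $|y(t)-y(t-s)|\le Rs$ for $s\ge0$, and the $g_i$ are
Schwartz functions. Hence $\cN[y](t)$ is bounded, and \eqref{H} gives
$|F(t)|\le C_1\delta$. This bound is also true for negative times, where $F=0$.
Therefore \eqref{incr} yields $\cN[y](t)=\cN_0(u(t),z(t))+O(\delta)$. Now
\eqref{zF}, \eqref{uIdot} and \eqref{H} imply that
$$
 \dot\zeta=\delta P(u,z)+O(\delta^2),\qquad
 \frac d{dt}S(u,z)=P(u,z)-\overline P(\zeta)+O(\delta).
$$
Since $\tilde\zeta-\zeta=O(\delta)$, we conclude from \eqref{PX} that, for small $\delta$,
$$
 \Big|\frac1\delta\frac{d\tilde\zeta}{dt}-\cX(\tilde\zeta)\Big|\le\frac{\eta_1}2+C\delta\le\eta_1 .
$$
Also $\tilde\zeta(0)=\zeta^a+O(\delta)\in\cK$. By the trapping property,
$\tilde\zeta(t)\in\cK$. Thus $\zeta(t)$ lies in the interior of $\cK'$, and
$|F(t)|\le1/2$. If $t_*$ were finite, this would contradict its definition, since
$\zeta$ and $F$ are continuous on $[0,\infty)$. So $t_*=\infty$. This proves
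\eqref{bounds} and the statements on $\xi$. Finally, \eqref{uI}, \eqref{coord}
and \eqref{Kprime} give
$|\dot y(t)-V(\xi(\delta t))|\le\eta/3+C\delta+\eta/3\le\eta$.
\end{proof}

\section{Choice of the coupling}

Here we prove Theorem \ref{main} (i) by applying Proposition \ref{trap} to
$y=q/\ve$. The parameters are chosen in the order
$$
 \delta,\quad K_0,\quad m,\quad \ve,\quad T_0,\quad r,
$$
and $T=1/\delta$. For use in Section 8 we first fix $g_\sharp\in\cG_2$ such that
\begin{equation}\label{gs}
 \int_\R g_\sharp(s)e^{-i\Om_1s}ds=i,\qquad
 \int_\R g_\sharp(s)e^{-i\Om_js}ds=0\quad(j\ge2).
\end{equation}

{\it Step i) The linear force.}
Fix a small $\delta\in(0,1)$. There is $K_0\in\cG_2$ such that
\begin{equation}\label{K0}
 R\,\|K-K_0\|_{L^1(0,\infty)}\le\delta^2/4 .
\end{equation}
Indeed, extend $K$ to an odd function on $\R$. Take a real even $\chi$ with
$\hat\chi\in C_0^\infty$, $\hat\chi$ constant near $0$, and $\int\chi=1$. Put
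$\chi_\lambda(s)=\lambda\chi(\lambda s)$. Then
$K*(\chi_\lambda-\chi_{1/\lambda})$ belongs to $\cG_2$. It tends to $K$ in
$L^1(\R)$ as $\lambda\to\infty$, because $\int_\R K=0$.

Put $g_0=K_0''\in\cG_2$. Since $K_0(0)=0$, two integrations by parts give
\begin{equation}\label{g0}
 \int_0^\infty g_0(s)(y_1(t)-y_1(t-s))\,ds=-\int_0^\infty K_0(s)\ddot y_1(t-s)\,ds .
\end{equation}

{\it Step ii) The coupling.}
Choose $m>0$ so small that $[-m,m]$ does not meet the supports of $\hat g_0$,
$\hat g_\sharp$ and of all the $\hat g_i$ in \eqref{N}. Let $b_0$, $b_\sharp$
and $b_i$ be the functions which Lemma \ref{mult} assigns to $(x_1^2/2,g_0)$,
$(x_1^2/2,g_\sharp)$ and $(h_i,g_i)$. Let $c_0\le1/2$ be a cone constant valid
for all of them. For $\ve\le c_0/R$ put
$$
 b_*=b_0+\delta\sum_i\ve^{2-d_i}b_i,\qquad d_i=\deg h_i .
$$
Let $\rho_*$ be given by Lemma \ref{dens} with $b=b_*$ and
${\cal C}=\supp b_\sharp$. If all $d_i$ are even, then $b_*$ is even, and we
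take $\rho_*$ even.

Suppose that $|\dot y|,|\ddot y|\le R$ on $(-\infty,t)$, and let $q=\ve y$. Then
$|q(t)-q(t-s)|\le\ve Rs\le c_0s$. Hence \eqref{Tay}, \eqref{g0} and the
homogeneity of the $h_i$ give
\begin{equation}\label{force}
 \frac1\ve\int_0^\infty\Gamma_{\rho_*}(q(t)-q(t-s),s)\,ds
 =-\e\int_0^\infty K_0(s)\ddot y_1(t-s)\,ds+\delta\cN[y](t)+O(\ve).
\end{equation}
The constant in $O(\ve)$ does not depend on $\ve$, $t$ or $y$.

{\it Step iii) The initial states.}
For $a\in\cD_0$ and $q_0,u_0\in\R^3$ consider the past trajectory
\begin{equation}\label{past}
 q(t)=q_0+\ve\Big[u_0t+2\e\sum_j\sqrt{I^a_j}\,(\cos\Om_jt-1)\Big],\qquad t\le0 .
\end{equation}
Denote it by $q^a$ when $q_0=0$ and $u_0=V(a)$. We take the field which it
radiates during a long time $T_0$:
$$
 Y^a=\Big(-i\int_{-T_0}^0W_0(-s)\rho_*(\cdot-q^a(s))\,ds,\ \ 0,\ \ p_{\ve V(a)}\Big).
$$
This state depends continuously on $a$.

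Now let \eqref{near} hold with $r\le1$, and let $(\psi,q,p)$ be the solution with
the initial state $Y_0=(\psi_0,q_0,p_0)$. We keep $q(t)$ for $t\ge0$, and for
$t<0$ we \emph{redefine} it by \eqref{past} with $u_0=\dot q(0)/\ve$. Then
$y=q/\ve$ belongs to $C^1(\R)\cap C^2([0,\infty))$ and is a free motion for
$t\le0$. Moreover, $\zeta(0)=(u_0,I^a)$, so $|\zeta(0)-\zeta^a|\le Cr/\ve$.

We can write
$$
 \psi_0=-i\int_{-T_0}^0W_0(-s)\rho(\cdot-q(s))\,ds+\phi,\qquad\|\phi\|_0\le C(\rho_*,T_0)\,r .
$$
Inserting this into \eqref{red}, we obtain for $t\ge0$
$$
 \dot p(t)=\Re\langle W_0(t)\phi,\na\rho(\cdot-q(t))\rangle
 +\int_0^{t+T_0}\Gamma_\rho(q(t)-q(t-s),s)\,ds .
$$
Therefore \eqref{Lip} and the unitarity of $W_0(t)$ imply that, for all $t\ge0$,
\begin{equation}\label{err}
 \Big|\dot p(t)-\int_0^\infty\Gamma_{\rho_*}(q(t)-q(t-s),s)\,ds\Big|
 \le C(\rho_*)T_0^{-1/2}+C(\rho_*,T_0)\,r .
\end{equation}
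We choose $T_0$ large and then $r$ small, so that the right side is at most
$\ve\delta^2/4$ and $|\zeta(0)-\zeta^a|\le\delta$.

{\it Step iv) The model equation.}
Let $t\ge0$, and let $|\dot y|,|\ddot y|\le R$ on $(-\infty,t)$. By
\eqref{force} and \eqref{err}, $\dot p(t)/\ve$ is bounded uniformly in $\ve$.
Since $\ddot q=\sqrt{1-\dot q^2}\,\big(\dot p-(\dot q\cdot\dot p)\dot q\big)$,
it follows that $\ddot y(t)=\dot p(t)/\ve+O(\ve^2)$. Now \eqref{conv},
\eqref{K0}, \eqref{force} and \eqref{err} give
$$
 |F(t)-\delta\cN[y](t)|\le\delta^2/4+\delta^2/4+C\ve,
$$
where $C$ does not depend on $\ve$. For small $\ve$ this is \eqref{H}. Thus
Proposition \ref{trap} applies, and Theorem \ref{main} (i) follows, together
with the claim on evenness. \qed

\section{Persistent oscillations and radiation}

We keep the notation of Section 7. In particular, \eqref{bounds} holds.

\begin{proof}[Proof of Theorem \ref{main} (ii)]
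{\it Step i)} By \eqref{uI}, \eqref{slow} and \eqref{bounds},
$$
 \dot y(t+s)-\dot y(t)=-2\e\sum_j\Om_j\Im\big[z_j(t)(e^{i\Om_js}-1)\big]+O(\delta),
 \qquad0\le s\le1 .
$$
The maximum over $s\in[0,1]$ of the modulus of the sum is a norm of $z(t)$ in
the real space $\C^N$. Since $|z(t)|\ge\sqrt\sigma$ and $T\ge1$, the first
inequality in \eqref{pers} holds if $\delta$ is small.

{\it Step ii)} Fix a large $t_1$ and put
$A(k)=\int_0^{t_1}e^{i(\om s-k\cdot q(s))}ds$. By \eqref{Duh},
\begin{equation}\label{charge}
 \|\psi(t_1)-W_0(t_1)\psi_0\|_0^2=\int(b^+_\rho+b^-_\rho)|A|^2dk\ge c_2\int_{\cal C}|A|^2dk .
\end{equation}
Here ${\cal C}=\supp b_\sharp$. For small $r$ we have $c_2>0$, by Lemma
\ref{dens} and the bound $\sup|\hat\rho-\hat\rho_*|\le Cr$. For $0\le t\le t_1$ define
$$
 J(t)=\int_0^{t_1}\e\cdot\Gamma[b_\sharp](q(t)-q(s),t-s)\,ds
 =-\Re\int k_1b_\sharp(k)e^{i(\om t-k\cdot q(t))}\overline{A(k)}\,dk .
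$$
Consider the operator
$({\cal T}\varphi)(t)=\int k_1b_\sharp e^{i(\om t-k\cdot q(t))}\varphi\,dk$ from
$L^2({\cal C})$ to $L^2(0,t_1)$. By \eqref{nonst}, the kernel of
${\cal T}{\cal T}^*$ is bounded by $C(1+|t-s|)^{-2}$. So $\|{\cal T}\|$ is
bounded uniformly in $t_1$, and
\begin{equation}\label{TT}
 \int_0^{t_1}J(t)^2dt\le C\int_{\cal C}|A|^2dk .
\end{equation}

{\it Step iii)} Let $t_1/4\le t\le3t_1/4$ and $t_1\to\infty$. By \eqref{Tay},
$$
 \ve^{-1}J(t)=\int_\R g_\sharp(s)(y_1(t)-y_1(t-s))\,ds+O(\ve)+o(1).
$$
All moments of $g_\sharp$ vanish. Hence, by \eqref{incr} and \eqref{gs}, the
integral equals $2\Im z_1(t)+O(\delta)$. By \eqref{slow}, the mean of
$(\Im z_1)^2$ over any interval of length $2\pi/\Om_1$ is at least
$\sigma/2-O(\delta)$. The constants in these two terms $O(\delta)$ depend only
on objects fixed before $\delta$. So if $\delta$, and then $\ve$, are small
enough, the left side of \eqref{TT} is at least $c_3\ve^2t_1$ for large $t_1$,
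with $c_3>0$. Together with \eqref{charge}, this proves the second inequality in
\eqref{pers}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fail}]
Apply Theorem \ref{main} with $n=1$, $X(\xi)=-\xi$, $\cD=[-1,1]$,
$\cD_0=\{0\}$, $V=\e$, $\eta=1$ and a small $\ve<1/4$. Let $\cU$ and $\cO$ be
the balls in \eqref{near}. Since $\rho_*$ is even, $\cU$ contains even functions
from $C_0^\infty$. By \eqref{track}, $|\dot q|\le1/2$, so the orbit is
precompact by Proposition \ref{ex} (iii). By \eqref{pers}, $\dot q$ has no limit
and $\ddot q$ does not tend to zero. If $Z(t_k)\to(\psi_v,p_v)$ in
$L^2_{\rm loc}\oplus\R^3$, then the convergence holds in $\cZ$ by
precompactness. Continuity of the flow then gives $\dot q(t_k+s)\to v$ uniformly
in $s\in[0,T]$, which contradicts \eqref{pers}.
\end{proof}

\section{Hyperbolic attractors}

Here we prove Theorem \ref{hyp}. Changing $f$ outside a neighborhood of
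$\Lambda$, we may assume that it is a smooth map of $\R^n$ with $|f|\le R_0$.

{\it Step i) Shadowing.}
A $\gamma$-pseudo-orbit is a sequence with $|a_{j+1}-f(a_j)|\le\gamma$. For each
small $\gamma_0\in(0,1)$ there exist $0<\gamma_2<\gamma_1<\gamma_0$ with the
following properties.
\begin{itemize}
\item[(a)] Every two-sided $\gamma_1$-pseudo-orbit lying within $\gamma_1$ of
$\Lambda$ stays within $\gamma_0$ of exactly one orbit $(f^j(a))_{j\in\Z}$, $a\in\Lambda$.
\item[(b)] Every forward $\gamma_2$-pseudo-orbit starting within $\gamma_2$ of
$\Lambda$ stays within $\gamma_1$ of $\Lambda$.
\item[(c)] Let $a_*\in\Lambda$, and let $E=(E_j)_{j\ge0}$ satisfy
$\|E\|_{\ell^\infty}\le\gamma_2$. Then the recurrence $a_{j+1}=f(a_j)+E_j$ has a
solution $\hat a_j(E)$ which is continuous in $E$ and satisfies
$|\hat a_j(E)-f^j(a_*)|\le C_\Lambda\|E\|_{\ell^\infty}$.
\end{itemize}
Property (a) is the shadowing lemma combined with expansivity
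\cite[Sections 6.4 and 18.1]{KH}. Property (b) holds because the sets $f^j(O)$
are arbitrarily small trapping neighborhoods of $\Lambda$. Property (c) follows
from the contraction principle. Indeed, the linearized recurrence has a bounded
right inverse in $\ell^\infty$, obtained by summing the stable part forward and
the unstable part backward.

We take $\gamma_0$ so small that $|V(a')-V(a)|\le\eta/2$ for $a\in\Lambda$ and
$|a'-a|\le\gamma_0$. We put $\gamma_3=\gamma_2/(2C_\Lambda+2)$.

{\it Step ii) A flow which iterates $f$.}
Let $\chi$ be smooth, zero on $(-\infty,0]$ and positive on $(0,\infty)$. For
$\xi=(\xi^1,\xi^2,\xi^3)\in\R^n\times\R^n\times\C$ and a large $G$, define $X$ by
\begin{gather*}
 (\xi^1)'=G\chi(-\Im\xi^3)(\xi^2-\xi^1),\qquad
 (\xi^2)'=G\chi(\Im\xi^3)(f(\xi^1)-\xi^2),\\
 (\xi^3)'=(2\pi i+1-|\xi^3|^2)\,\xi^3 .
\end{gather*}
We modify $X$ outside the set $|\xi^1|,|\xi^2|,|\xi^3|\le R_0+2$ so that it
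points inward on the boundary of a ball $\cD$ whose interior contains this set.

Consider an exact solution with $\xi^3(0)=1$ and
$|\xi^1(0)|,|\xi^2(0)|\le R_0+1$. These two bounds persist by convexity. During
the first half of the unit period, $\xi^1$ is frozen and $\xi^2$ relaxes to
$f(\xi^1)$. During the second half, $\xi^2$ is frozen and $\xi^1$ relaxes to
$\xi^2$. We fix $G$ so large that $\xi^1(1)$ and $\xi^2(1)$ always lie within
$\gamma_3/2$ of $f(\xi^1(0))$.

Apply Theorem \ref{main} to this $X$, to the map $\xi\mapsto V(\xi^1)$, to the
set $\cD_0=\{(a,a,1):\dist(a,\Lambda)\le\gamma_2/2\}$, and to a small accuracy
$\eta'\le\min(\eta/2,\gamma_3)$. We write $Y^a$ for $Y^{(a,a,1)}$. Let $\cU$ be
the $r$-ball about $\rho_*$, and let $\cO$ be the union of the $r$-balls about
the $Y^a$. Fix $\rho\in\cU$.

The circle $|\xi^3|=1$ attracts exponentially. So for small $\eta'$ the curves
$\xi$ in \eqref{track} satisfy $|\xi^3|=1+O(\eta')$ for all $\tau$, and
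$\arg\xi^3$ increases at a rate $2\pi+O(\eta')\in[\pi,3\pi]$. Put $\tau_0=0$.
For $j\ge1$ let $\tau_j$ be the time at which the continuous argument, initially
near $0$, reaches $2\pi j$. Put $a_j=\xi^1(\tau_j)$. We apply Gronwall's
inequality on each interval $[\tau_j,\tau_{j+1}]$. If $\eta'$ is small, it
shows by induction that $\xi^1(\tau_{j+1})$ and $\xi^2(\tau_{j+1})$ lie within
$\gamma_3$ of $f(a_j)$. Using (b), we obtain
\begin{equation}\label{pso}
 |a_0-a|\le\gamma_3,\qquad|a_{j+1}-f(a_j)|\le\gamma_3,\qquad\dist(a_j,\Lambda)\le\gamma_1 .
\end{equation}

{\it Step iii) The attractor.}
Let $\cA$ be the closure of the union of the omega-limit sets of all solutions
starting in $\cO$. It is invariant, and it is compact by Proposition \ref{ex}
(iii), since $|\dot q|\le\ve R\le1/2$. It is the smallest closed set attracting
these solutions. The first inequality in \eqref{pers} passes to the trajectories
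in $\cA$, so $\cA$ contains no soliton. This proves (i).

Each $Z\in\cA$ is a limit of states $Z_k(t_k)$, where the solutions $Z_k$ start
in $\cO$ and $t_k\to\infty$. Velocity and acceleration are continuous functions
on $\cZ$. Hence $\dot y_k(t_k+\cdot)$ and $\ddot y_k(t_k+\cdot)$ converge,
locally uniformly on $\R$, to $\ve^{-1}$ times the velocity and the acceleration
along $U(t)Z$. All these functions are bounded by $R$. Apply formulas
\eqref{conv}, \eqref{uI} and \eqref{tz} to the limit at $t=0$, and denote the
resulting value of $\xi$ by $\Xi(Z)$. By dominated convergence in \eqref{conv},
$\Xi$ is continuous on $\cA$, and $\xi_k(\delta(t_k+t))\to\Xi(U(t)Z)$ locally
uniformly in $t$.

Thus $\arg\Xi^3$ increases along the flow on $\cA$, with difference quotients in
$[\pi\delta,3\pi\delta]$. It follows that
$\Sigma=\{Z\in\cA:\arg\Xi^3(Z)\in2\pi\Z\}$ is a compact global cross-section,
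and that its return map ${\cal P}$ is a homeomorphism. For $Z\in\Sigma$, the
sequence $\Xi^1({\cal P}^jZ)$, $j\in\Z$, is a limit of shifts of sequences
\eqref{pso}. By (a), there is a unique $\Phi(Z)\in\Lambda$ such that
\begin{equation}\label{Phi}
 |\Xi^1({\cal P}^jZ)-f^j(\Phi(Z))|\le\gamma_0,\qquad j\in\Z .
\end{equation}
Uniqueness implies that $\Phi\circ{\cal P}=f\circ\Phi$. It also implies that the
graph of $\Phi$ is closed, so $\Phi$ is continuous. The bound for the velocity
follows from \eqref{track}, \eqref{Phi} and the choice of $\gamma_0$.

{\it Step iv) Surjectivity.}
We use a fixed point argument of the kind known as inverse shadowing \cite{Pi}.
By transitivity, there is $a_*\in\Lambda$ whose omega-limit set is $\Lambda$.
For $|a-a_*|\le\gamma_2/2$, let $a_j(a)$ be the sequence \eqref{pso} of the
solution starting at $Y^a$. Each $a_j(a)$ is continuous in $a$, by Proposition
\ref{ex} (i) and formulas \eqref{conv}, \eqref{tz}, \eqref{past}.

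Fix $j_1$. Put $E_j(a)=a_{j+1}(a)-f(a_j(a))$ for $j<j_1$, and $E_j(a)=0$ for
$j\ge j_1$. By (c), \eqref{pso} and the choice of $\gamma_3$, the continuous map
$$
 a\mapsto\hat a_0(E(a))-(a_0(a)-a)
$$
sends the ball $|a-a_*|\le\gamma_2/2$ into itself. By Brouwer's theorem it has a
fixed point. At this point $a_0(a)=\hat a_0(E(a))$. Hence
$a_j(a)=\hat a_j(E(a))$ for $j\le j_1$, since both sequences solve the same
recurrence. Letting $j_1\to\infty$ and passing to a limit point, we find $a$ with
$$
 |a_j(a)-f^j(a_*)|\le\gamma_0,\qquad j\ge0 .
$$
Let $Z(t)$ be the solution starting at this $Y^a$. Given $a'\in\Lambda$, choose
$j_k\to\infty$ such that $f^{j_k}(a_*)\to a'$ and $Z(T\tau_{j_k})$ converges.
The limit $Z$ lies in $\Sigma$ and satisfies \eqref{Phi} with $a'$ in place of
$\Phi(Z)$. So $\Phi(Z)=a'$. \qed

\appendix
\section{Computing the averaged fields}

Here we prove Lemma \ref{span}. For $l\in\Z^N$ put $|l|=\sum_j|l_j|$. We first
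construct a kernel which responds to a single combination frequency.

\begin{lemma}\label{interp}
Let $d\ge2$, $0\le j_0<d$, $0<|l_0|<d$ and $\gamma\in\C$. Then there is
$g\in\cG_d$ such that, for $0\le j<d$ and $|l|<d$,
$$
 \int_0^\infty g(s)s^je^{-i(l\cdot\Om)s}ds=
 \begin{cases}\gamma,&(j,l)=(j_0,l_0),\\
 \bar\gamma,&(j,l)=(j_0,-l_0),\\ 0&\text{otherwise.}\end{cases}
$$
\end{lemma}

\begin{proof}
The functions $s^je^{-i(l\cdot\Om)s}$ are linearly independent on $(0,\infty)$.
Let ${\cal F}$ be the finite-dimensional space of their real-valued linear
combinations. The prescribed values define a real linear functional on
${\cal F}$ which vanishes on polynomials. On the other hand, the functionals
$\varphi\mapsto\int_0^\infty g\varphi\,ds$ with $g\in\cG_d$ form the annihilator
of their common kernel ${\cal F}_0$. So it suffices to show that ${\cal F}_0$
consists of polynomials.

Extend $\varphi\in{\cal F}_0$ to $\R$ with the parity $(-1)^{d-1}$. The extension
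annihilates $\cG_d$ and all Schwartz functions of the opposite parity. Hence it
annihilates every $g$ with $\hat g\in C_0^\infty(\R\setminus0)$. Its Fourier
transform is therefore supported at $0$, so it is a polynomial.
\end{proof}

\begin{proof}[Proof of Lemma \ref{span}]
We may assume that $H$ is homogeneous. Put $d=\deg H+2|\mu|$, so that $d$ and
$\deg H$ have the same parity. For $j\ge1$, the operator $\pa_1$ maps the
homogeneous harmonic polynomials of degree $j$ onto those of degree $j-1$.
Indeed, these spaces have dimensions $2j+1$ and $2j-1$, and the kernel has
dimension $2$. So there is a homogeneous harmonic $h$ of degree $d$ with
$\pa_1^{2|\mu|}h=H$. By Taylor's formula and homogeneity,
$$
 \na h(su+\Delta\e)=\sum_{k=0}^{d-1}\frac{\Delta^k}{k!}\,s^{d-1-k}\,\na\pa_1^kh(u).
$$
Here $\Delta=\sum_j(z_jA_j+\bar z_j\bar A_j)$ with $A_j=1-e^{-i\Om_js}$. Thus
$\Delta^k$ is a combination of the exponentials $e^{-i(l\cdot\Om)s}$ with
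$|l|\le k$. Denote by $[\,\cdot\,]_l$ the coefficient of $e^{-i(l\cdot\Om)s}$.

Fix $k\le d-1$ and a vector $l$ with $|l_j|=\mu_j$ for all $j$. Take $g$ from
Lemma \ref{interp} with $j_0=d-1-k$ and $l_0=l$. For the single multipole $(h,g)$ we get
\begin{equation}\label{N0}
 \cN_0(u,z)=\frac1{k!}\big(\gamma[\Delta^k]_l+\bar\gamma[\Delta^k]_{-l}\big)\,\na\pa_1^kh(u).
\end{equation}
Let ${\rm Av}$ denote the mean over the phases of $z$. The multinomial formula gives
\begin{align*}
 \frac1{k!}{\rm Av}(\Delta^k)
 &=\sum_{|\lambda|=|\mu|}\frac{I^\lambda}{(\lambda!)^2}A^\lambda\bar A^\lambda,&&k=2|\mu|,\\
 \frac1{k!}{\rm Av}(\bar z_j\Delta^k)
 &=\sum_{|\lambda|=|\mu|,\ \lambda_j\ge1}\frac{\lambda_jI^\lambda}{(\lambda!)^2}
 A^\lambda\bar A^{\lambda-e_j},&&k=2|\mu|-1 .
\end{align*}
The term with index $\lambda$ contains only frequencies $l'$ with
$|l'_i|\le\lambda_i$ for all $i$. Since $|\lambda|=|\mu|$, only $\lambda=\mu$
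contributes to $[\,\cdot\,]_{\pm l}$. Moreover,
$$
 [A^\mu\bar A^\mu]_{\pm l}=(-1)^{|\mu|},\qquad
 [A^\mu\bar A^{\mu-e_j}]_{\pm l}=
 \begin{cases}(-1)^{|\mu|},&\pm l_j>0,\\0,&\pm l_j<0.\end{cases}
$$
Put $c_\mu=(-1)^{|\mu|}/(\mu!)^2$.

(a) We may assume that $\deg H\ge1$. Take $k=2|\mu|$, $l=\mu$ and $\gamma=1$.
Then \eqref{N0} gives ${\rm Av}\,\cN_0=2c_\mu I^\mu\na H$. Also
${\rm Av}(\bar z_j\cN_0)=0$, since this product has odd degree in $z,\bar z$.
By \eqref{P},
$$
 \overline P=\big(2c_\mu I^\mu M\na H,\ 0\big).
$$

(b) Take $k=2|\mu|-1$ and $\gamma=i$. Now ${\rm Av}\,\cN_0=0$ by parity, and
${\rm Av}(\bar z_j\,\e\cdot\cN_0)=ic_\mu l_jI^\mu H$ for every $j$. Since
$\Re(i\kappa)=-\theta$, formula \eqref{P} gives
$$
 \overline P=\big(0,\ 2\theta c_\mu I^\mu H\,l\big).
$$
Subtract the fields obtained for $l=\mu$ and for $l=\mu-2\mu_je_j$. The result
is $(0,\,4\theta c_\mu\mu_jI^\mu H\,e_j)$, and its coefficient is nonzero when
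$\mu_j\ge1$.
\end{proof}

\end{document}
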